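\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Threshold solutions to NLS on hyperbolic space]{Threshold solutions to the nonlinear Schr\"odinger equation on hyperbolic space without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
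We study the focusing nonlinear Schr\"odinger equation on $\Hn$, $n\ge2$, for energy-subcritical powers $p\ge 1+4/(n-1)$, which include the cubic equation on $\mathbb{H}^3$. We determine the global dynamics of all $H^1$ solutions whose action does not exceed that of the ground state, with no assumption of symmetry or spatial decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the focusing equation
\begin{equation}\label{NLS}\tag{NLS}
 i\partial_t u+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\Hn),
\end{equation}
on the real hyperbolic space of curvature $-1$ and dimension $n\ge2$. Throughout,
\begin{equation}\label{range}
 1+\frac{4}{n-1}\le p<1+\frac{4}{n-2},
\end{equation}
with no upper bound if $n=2$. In terms of the Euclidean scaling index $s_c=\frac n2-\frac2{p-1}$, this is the range $\frac12\le s_c<1$.

The spectrum of $-\Delta$ is $[\rho^2,\infty)$, where $\rho:=(n-1)/2$. We fix any frequency $\omega>-\rho^2$ and set
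\begin{gather*}
 \|f\|_\omega^2:=\|\nabla f\|_{L^2}^2+\omega\|f\|_{L^2}^2,\qquad N(f):=\|f\|_{L^{p+1}}^{p+1},\\
 S(f):=\frac12\|f\|_\omega^2-\frac{1}{p+1}N(f).
\end{gather*}
The norm $\|\cdot\|_\omega$ is equivalent to that of $H^1$. The mass and the action $S$ are conserved by the flow. Let $N_0>0$ be the largest constant such that
\begin{equation}\label{Sob}
 \Big(\frac{N(f)}{N_0}\Big)^{\frac{2}{p+1}}\le\frac{\|f\|_\omega^2}{N_0}\qquad\text{for all } f\in H^1(\Hn).
\end{equation}
The \emph{ground states} are the elements of
\[
 \cQ:=\{Q\in H^1(\Hn):\|Q\|_\omega^2=N(Q)=N_0\}.
\]

\begin{proposition}[Mancini--Sandeep \cite{MS08}]
The set $\cQ$ is nonempty. Each of its elements is a constant phase times a positive solution of $-\Delta Q+\omega Q=Q^p$. If $n\ge3$, the positive ground state is unique up to isometries.
\end{proposition}

Each $Q\in\cQ$ gives a standing wave $e^{i\omega t}Q$, whose action is
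\[
 m:=\frac{p-1}{2(p+1)}N_0 .
\]
We measure the position of a function relative to the ground states by
\[
 \mu(f):=N_0-N(f).
\]
If $f\ne0$ and $S(f)\le m$, then \eqref{Sob} shows that $\mu(f)$ has the same sign as $N_0-\|f\|_\omega^2$, and as the Nehari functional $\|f\|_\omega^2-N(f)$.

A solution \emph{scatters} forward if it exists on $[0,\infty)$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. It \emph{blows up} forward if its maximal existence time is finite. The known result on the global dynamics is for radial solutions in low dimensions.

\begin{theorem}[Banica--Duyckaerts \cite{BD15}]\label{thmBD}
Let $n=2$ and $p\ge3$, or $n=3$ and $7/3\le p<5$. Let $u_0$ be radial with $S(u_0)<m$. If $\mu(u_0)>0$, the solution scatters. If $\mu(u_0)<0$ and $u_0$ has finite variance, it blows up.
\end{theorem}

This leaves out non-radial data, the dimensions $n\ge4$, and the threshold $S(u_0)=m$. To our knowledge these cases have remained open. We settle all three in the range \eqref{range}.

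\begin{theorem}[Global dynamics below the ground state]\label{thmA}
Let $u_0\in H^1(\Hn)$ satisfy $S(u_0)<m$. Then $\mu(u_0)\neq0$, and the following hold.
\begin{enumerate}
\item If $\mu(u_0)>0$, the solution scatters forward and backward, and
\[
\int_\R N(u(t))\,dt\lesssim \frac{1}{m-S(u_0)}.
\]
\item If $\mu(u_0)<0$, the solution blows up forward and backward.
\end{enumerate}
\end{theorem}

\begin{theorem}[Special solutions]\label{thmB}
For each positive $Q\in\cQ$ there are two forward global solutions $U_Q^\pm$ of \eqref{NLS}, of action $m$, with the following properties.
\begin{itemize}
\item $\|U_Q^\pm(t)-e^{i\omega t}Q\|_{H^1}\lesssim e^{-ct}$ for large $t$ and some $c>0$.
\item $\mu(U_Q^+)<0$, and $U_Q^+$ blows up backward.
\item $\mu(U_Q^-)>0$, and $U_Q^-$ scatters backward.
\end{itemize}
\end{theorem}

\begin{theorem}[Global dynamics at the threshold]\label{thmC}
Let $u_0\in H^1(\Hn)$ satisfy $S(u_0)=m$.
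\begin{enumerate}
\item If $\mu(u_0)>0$, then either $u$ scatters forward and backward, or $u$ coincides with some $U_Q^-$ up to symmetries.
\item If $\mu(u_0)=0$, then $u_0\in\cQ$ and $u=e^{i\omega t}u_0$.
\item If $\mu(u_0)<0$, then either $u$ blows up forward and backward, or $u$ coincides with some $U_Q^+$ up to symmetries.
\end{enumerate}
\end{theorem}

Away from the lower endpoint of \eqref{range}, the method also reaches slightly above the threshold. Distances to $\cQ$ are taken in $H^1$.

\begin{theorem}[Global dynamics above the threshold]\label{thmD}
Assume in addition that $p>1+4/(n-1)$. For every $\eta>0$ there is $\eps>0$ such that each solution with $S(u_0)\le m+\eps^2$ has the following properties.
\begin{enumerate}
\item If $\dist(u(t),\cQ)\le\eps$ at two times, then $\dist(u(t),\cQ)<\eta$ between them.
\item In the forward direction, $u$ scatters, or blows up, or is global with $\dist(u(t),\cQ)<\eta$ for all large $t$. The same holds backward.
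\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The symmetries in Theorem \ref{thmC} are phase rotations, time translations, and $u(t)\mapsto\overline{u(-t)}$. For $n\ge3$ there are thus exactly two special solutions, modulo these and isometries.
\item Blow-up always takes place in finite time. There is no grow-up alternative, although no variance assumption is made.
\item The proofs use neither uniqueness nor nondegeneracy of the ground state.
\item We do not treat $1+4/n\le p<1+4/(n-1)$, so Theorem \ref{thmA} does not contain Theorem \ref{thmBD}. Remark \ref{rmk} explains the obstruction.
\end{enumerate}
\end{remark}

\subsection{Background and idea of the proof}

For the defocusing equation on $\Hn$, scattering was proved by Banica, Carles, and Staffilani \cite{BCS08} for radial data and by Ionescu and Staffilani \cite{IS09} in general. Blow-up in the focusing case goes back to Banica \cite{Ban07}. On $\R^n$, threshold solutions were classified by Duyckaerts and Merle \cite{DM09}, Duyckaerts and Roudenko \cite{DR10}, and Campos, Farah, and Roudenko \cite{CFR22}. The one-pass theorem and the trichotomy above the threshold are due to Nakanishi and Schlag \cite{NS12}. Finite time blow-up on $\R^n$ without symmetry or finite variance was obtained recently for $0<s_c\le1/2$, in \cite{Yang26,FTB26}.

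The Euclidean theory rests on scale invariance, which makes the virial functional a multiple of $\mu$ at the threshold. Gustafson and Inui \cite{GI22} treated a delta potential, for which this proportionality fails. They placed the virial functional $K$ and $\mu$ in one two-parameter family of scaling derivatives (see also \cite{IMN11}), and deduced that $K$ dominates $\mu$. They also ran Banica's Cauchy--Schwarz argument \cite{Ban04} with the Sobolev inequality adapted to their operator. We carry this scheme over to $\Hn$.

Hyperbolic space has no dilations, so the first task is to find the family. We dilate only along horospheres. In the half-space model, this gives $e^{a s}f(e^{a's}x,y)$ with $a,a'\in\R$. Up to isometries, the member preserving the mass is generated by the gradient of a Busemann function $b$. This vector field is bounded and has constant divergence. Its virial identity $\frac{d}{dt}J_b=2K_b$ therefore holds for every $H^1$ solution, with no localization error and no center to be tracked. Optimizing \eqref{Sob} over the family gives the identity \eqref{star}, and from it the comparison of $K_b$ with $\mu$ in Proposition \ref{propK}. Scalings in $n-1$ variables are familiar in Euclidean problems \cite{Mar97,Oht18,AC21}. The restriction $s_c\ge1/2$ also appears in the work of Inui, Komada, and Nishimura \cite{IKN26} on the fourth-order equation.

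Two further points arise at the threshold. First, we extend Banica's argument from phase variations to arbitrary variations. This gives $\|S'(u)\|_{H^{-1}}\lesssim|\mu(u)|$, which replaces the modulation analysis. Convergence then follows by integrating the velocity, as in the {\L}ojasiewicz--Simon method. Second, when $p=1+4/(n-1)$ no single $K_b$ dominates $\mu$. We show that a suitable pair of Busemann functions does.

Section \ref{sec2} collects the variational and linear estimates, and Section \ref{sec3} proves Theorem \ref{thmA}. The special solutions are built in Section \ref{sec4}. Section \ref{sec5} proves convergence to a ground state, and Section \ref{sec6} completes the proofs of Theorems \ref{thmB} and \ref{thmC}. Theorem \ref{thmD} is proved in Section \ref{sec7}.

\subsection{Notation}

We write $(f,g):=\re\int f\bar g$, also for duality pairings, and regard all function spaces as real. We put
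\[
 q:=p+1,\qquad \kappa:=\rho(p-1),\qquad \sigma:=q-\kappa,\qquad \phi(z):=|z|^{p-1}z .
\]
By \eqref{range}, $\kappa\ge2$ and $\sigma>0$. The geodesic ball is denoted by $B(z,r)$. For $R\geq1$ let
\[
 \Omega_R:=\{f\in H^1:\|f\|_{H^1}\le R,\ N(f)\ge 1/R\}.
\]
For $j=0,1$ and an interval $I$ we set
\[
 X^j(I):=L^\infty(I;H^j)\cap L^2(I;W^{j,q}),\qquad Y^j(I):=L^2(I;W^{j,q'}),
\]
and $I_t:=[t,t+1]$. Implicit constants may depend on $n,p,\omega$. They never depend on the choice of a Busemann function.

\section{Preliminaries}\label{sec2}

\subsection{Strichartz estimates}

We quote the linear and local theory from \cite{AP09,IS09}. On $\Hn$ the pair $(2,q)$ is admissible, because $2<q<2n/(n-2)$.

\begin{lemma}\label{lemStr}
\begin{enumerate}
\item $\|e^{it\Delta}f\|_{L^q}\lesssim|t|^{-3/2}\|f\|_{L^{q'}}$ for $|t|\ge1$.
\item Let $j\in\{0,1\}$, $t_0\in I$, and $i\partial_tu+\Delta u=F$. Then, uniformly in $I$,
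\[
 \|u\|_{X^j(I)}\lesssim\|u(t_0)\|_{H^j}+\|F\|_{Y^j(I)+L^1(I;H^j)},
\]
and $u$ is continuous in $H^j$ if the right side is finite.
\item For $u_0\in H^1$, \eqref{NLS} has a unique maximal solution, which is continuous in $H^1$ and lies in $X^1$ on compact intervals. If $\|u_0\|_{H^1}\le R$, it exists and satisfies $\|u(t)\|_{H^1}\lesssim R$ for $|t|\le\tau(R)$.
\end{enumerate}
\end{lemma}

By the H\"older and Sobolev inequalities, there is $\vartheta\in(0,1/2]$ with
\begin{equation}\label{interp}
 \|f\|_{L^2}+\|f\|_{L^q}\lesssim\|f\|_{H^{-1}}^{\vartheta}\|f\|_{H^1}^{1-\vartheta}.
\end{equation}
A solution that is bounded in $H^1$ is Lipschitz in $H^{-1}$. By \eqref{interp} it is then uniformly continuous in $L^2\cap L^q$.

Summing the local Sobolev inequality over a covering by unit balls with bounded overlap gives $N(f)\lesssim\sup_z\|f\|_{L^q(B(z,1))}^{q-2}\|f\|_{H^1}^2$. Interpolating on one ball, we obtain
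\begin{equation}\label{conc}
 \sup_z\int_{B(z,1)}|f|^2\ge c(R)>0\qquad\text{for } f\in\Omega_R .
\end{equation}
In particular, after composition with isometries, every sequence in $\Omega_R$ has a subsequence with a nonzero weak limit.

\begin{lemma}\label{lemScat}
A forward global solution scatters forward if and only if $N(u(t))\to0$ as $t\to\infty$. This holds in particular if $u$ is bounded in $H^1$ and $\int_0^\infty N(u(t))\,dt<\infty$.
\end{lemma}

\begin{proof}
We have $\|\phi(u)\|_{W^{1,q'}}\lesssim\|u\|_{L^q}^{p-1}\|u\|_{W^{1,q}}$. If $\|u(t)\|_{L^q}$ is small for $t\ge T$, Lemma \ref{lemStr}(2) gives $u\in X^1([T,\infty))$. Hence $\phi(u)\in Y^1([T,\infty))$, and $u$ scatters. The converse follows from Lemma \ref{lemStr}(1) and density. The last claim follows from the uniform continuity of $N(u(t))$.
\end{proof}

\subsection{Busemann functions and the virial identity}

We use the model $\Hn=\{(x,y)\in\R^{n-1}\times(0,\infty)\}$ with metric $y^{-2}(dx^2+dy^2)$. Let $\sB$ be the set of Busemann functions, that is, compositions of $-\log y$ with isometries. Each $b\in\sB$ satisfies
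\[
 |\nabla b|=1,\qquad \nabla^2b=\mathrm{Id}-\nabla b\otimes\nabla b,\qquad \Delta b=2\rho .
\]
Every unit tangent vector at every point equals $\nabla b$ for some $b\in\sB$. Define
\begin{align*}
 A_b(f)&:=\|\nabla f\|_{L^2}^2-\|\nabla b\cdot\nabla f\|_{L^2}^2, &
 K_b(f)&:=A_b(f)-\frac{\kappa}{q}N(f),\\
 G_b(f)&:=\|\nabla b\cdot\nabla f\|_{L^2}^2+\omega\|f\|_{L^2}^2, &
 J_b(f)&:=\im\int\bar f\,\nabla b\cdot\nabla f .
\end{align*}
Let $\mathsf A_b,\mathsf G_b:H^1\to H^{-1}$ be the operators of the forms $A_b,G_b$. Thus $\mathsf A_b+\mathsf G_b=\omega-\Delta$. From $2\rho\|f\|_{L^2}^2=-\int\nabla b\cdot\nabla|f|^2$ we get $\|\nabla b\cdot\nabla f\|_{L^2}\ge\rho\|f\|_{L^2}$. Therefore
\begin{equation}\label{Hardy}
 \|f\|_{L^2}^2\lesssim\|\nabla b\cdot\nabla f\|_{L^2}^2\approx G_b(f),\qquad J_b(f)^2\lesssim\|f\|_{L^2}^2\,G_b(f).
\end{equation}

The operator $\Lambda_b:=\nabla b\cdot\nabla+\rho$ generates a unitary group on $L^2$. For $b=-\log y$ it is
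\[
 e^{s\Lambda_b}f(x,y)=e^{\rho s}f(x,e^{-s}y),
\]
which differs from the horospherical dilation $e^{\rho s}f(e^sx,y)$ by an isometry. A change of variables gives
\begin{equation}\label{scal}
 (A_b,G_b,N)(e^{s\Lambda_b}f)=\big(e^{2s}A_b(f),\,G_b(f),\,e^{\kappa s}N(f)\big).
\end{equation}
In particular $K_b(f)=\frac{d}{ds}S(e^{s\Lambda_b}f)|_{s=0}$.

\begin{lemma}[Virial identity]\label{lemVir}
For every $H^1$ solution and every $b\in\sB$,
\[
\frac{d}{dt}J_b(u(t))=2K_b(u(t)).
\]
\end{lemma}

\begin{proof}
We may take $b=-\log y$. The operator $\Lambda^s:=(e^{s\Lambda_b}-e^{-s\Lambda_b})/(2s)$ is skew-adjoint on $L^2$ and bounded on $H^1$. Hence
\[
 \frac{d}{dt}\im\int\bar u\,\Lambda^su=2\big(-\Delta u-\phi(u),\Lambda^su\big).
\]
Since $y\partial_y$ commutes with $\Lambda^s$, the $y$-derivatives contribute nothing. With $w:=y\nabla_xu$ we have $y\nabla_xe^{s\Lambda_b}u=e^se^{s\Lambda_b}w$. Thus
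\[
 (-\Delta u,\Lambda^su)=\frac{\sinh s}{s}\,(w,e^{s\Lambda_b}w)\longrightarrow A_b(u)\qquad(s\to0).
\]
For almost every $t$ we have $u(t)\in W^{1,q}$. Then $\Lambda^su\to\Lambda_bu$ in $L^q$, with $\|\Lambda^su\|_{L^q}\lesssim\|u\|_{W^{1,q}}$, and $(\phi(u),\Lambda_bu)=\frac\kappa qN(u)$. Integrate in time and let $s\to0$, using dominated convergence.
\end{proof}

\subsection{Variational argument}

For $f\ne0$ and $b\in\sB$ we introduce the positive numbers
\[
 \alpha:=\frac{qA_b(f)}{\kappa N_0},\qquad \gamma:=\frac{qG_b(f)}{\sigma N_0},\qquad \nu:=\frac{N(f)}{N_0}.
\]
We also set
\begin{gather*}
 k:=\alpha-\nu=\frac{qK_b(f)}{\kappa N_0},\\
 \delta:=\frac{2q}{N_0}\big(m-S(f)\big)=\kappa(1-\alpha)+\sigma(1-\gamma)-2(1-\nu).
\end{gather*}
Thus $\mu=N_0(1-\nu)$, and
\begin{equation}\label{lin}
 \kappa k=\sigma(1-\gamma)+(\kappa-2)(1-\nu)-\delta .
\end{equation}
Let $h(x):=x-1-\log x$ for $x>0$. Writing $h(x)=\int_1^x\frac{s-1}{s}\,ds$, we see that
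\begin{equation}\label{hlow}
 h(x)\ge\frac{(x-1)^2}{2\max\{1,x\}} .
\end{equation}

\begin{lemma}[Horospherical Gagliardo--Nirenberg inequality]\label{lemGN}
For $f\neq0$,
\[
 D_b(f):=\kappa\log\alpha+\sigma\log\gamma-2\log\nu\ge0 .
\]
Moreover, with $\cE_b(f):=D_b(f)+\kappa h(\alpha/\nu)+\sigma h(\gamma)\ge0$, we have
\begin{equation}\label{star}
 \kappa\,\frac{(1-\nu)k}{\nu}=\delta+(\kappa-2)h(\nu)+\cE_b(f).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{Sob} to $e^{s\Lambda_b}f$. By \eqref{scal},
\[
(e^{\kappa s}\nu)^{2/q}\le\frac{\kappa e^{2s}\alpha+\sigma\gamma}{q}.
\]
The choice $e^{2s}=\gamma/\alpha$ gives $\nu^2\le\alpha^\kappa\gamma^\sigma$. Next, the definitions give
\[
 \delta+D_b=2h(\nu)-\kappa h(\alpha)-\sigma h(\gamma).
\]
Substituting $h(\alpha)=h(\nu)+h(\alpha/\nu)-(1-\nu)k/\nu$ yields \eqref{star}.
\end{proof}

The next statement is the counterpart on $\Hn$ of the comparison in \cite{GI22}.

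\begin{proposition}\label{propK}
Let $f\ne0$ and $b\in\sB$.
\begin{enumerate}
\item If $S(f)\le m$ and $\mu(f)=0$, then $f\in\cQ$ and $K_b(f)=0$.
\item If $S(f)\le m$ and $\mu(f)\ne0$, then $K_b(f)\mu(f)\ge0$ and
\[
 |K_b(f)|\ge\min\{\nu,1\}\Big(2\big(m-S(f)\big)+\frac{\kappa-2}{2q}|\mu(f)|\Big).
\]
\item If $\kappa>2$, there is $C_1>0$ with the following property. If $0<\eps\le1$, $S(f)\le m+\eps^2$, and $|\mu(f)|\ge C_1\eps$, then $K_b(f)\mu(f)>0$ and
\[
 |K_b(f)|\ge\frac{\kappa-2}{4q}\min\{\nu,1\}|\mu(f)| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the left side of \eqref{star} vanishes and all terms on the right are nonnegative. Hence $\alpha=\gamma=\nu=1$. For (2), combine \eqref{star}, \eqref{hlow}, and $\nu/|1-\nu|\ge\min\{\nu,1\}$. In (3), \eqref{hlow} gives $\delta\ge-\frac{\kappa-2}{2}h(\nu)$ if $C_1$ is large, and we conclude as in (2).
\end{proof}

By (1) and uniqueness for the Cauchy problem, the sign of $\mu(u(t))$ is constant along any solution with $S(u)\le m$. We will also use repeatedly that
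\begin{equation}\label{bdd}
 \|f\|_\omega^2=2S(f)+\tfrac2qN(f).
\end{equation}
In particular, solutions with $S(u)\le m$ and $\mu(u)>0$ are global and bounded in $H^1$.

\begin{remark}\label{rmk}
Let $Q\in\cQ$. If $\kappa=2$, then $f=e^{s\Lambda_b}Q$ has $S(f)=m$ and $K_b(f)=0$ for all $s$, while $\mu(f)=N_0(1-e^{2s})$. So one Busemann function cannot control $\mu$ at the endpoint. If $\kappa<2$, then $f=ce^{s\Lambda_b}Q$, with $c$ small and then $s$ very negative, has $S(f)<m$, $\mu(f)>0$, and $K_b(f)<0$. This is why we assume $\kappa\geq2$.
\end{remark}

\subsection{Inequalities of Banica type}

On $\Omega_R$ the numbers $\alpha,\gamma,\nu$ are bounded above. By Lemma \ref{lemGN} they are also bounded away from zero. Hence
\begin{equation}\label{kE}
 k^2+(\gamma-1)^2\lesssim_R\cE_b(f)\qquad\text{on }\Omega_R.
\end{equation}

\begin{lemma}\label{lemBan}
Let $b\in\sB$.
\begin{enumerate}
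\item For $f\ne0$ we have $J_b(f)^2\lesssim\|f\|_{L^2}^2G_b(f)D_b(f)$. For $f\in\Omega_R$ we have
\[
\sup_{b'\in\sB}J_{b'}(f)^2\lesssim_RD_b(f).
\]
\item For $f\in\Omega_R$,
\[
 \|S'(f)-(1-\nu)\mathsf G_bf\|_{H^{-1}}^2\lesssim_R\cE_b(f).
\]
\item If $f\in\Omega_R$ and $S(f)\le m+\eps^2$ with $\eps\ge0$, then
\[
 \|S'(f)\|_{H^{-1}}+|J_b(f)|\lesssim_R|\mu(f)|+\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathbf j:=\im(\bar f\nabla f)$. Split $\mathbf j=\mathbf j_\parallel+\mathbf j_\perp$ along $\nabla b$ and its orthogonal complement. With integrals over $\{f\ne0\}$,
\[
 A_b(f)-A_b(|f|)=\int\frac{|\mathbf j_\perp|^2}{|f|^2},\qquad G_b(f)-G_b(|f|)=\int\frac{|\mathbf j_\parallel|^2}{|f|^2}.
\]
Since $D_b(|f|)\ge0$ and $\log x\ge1-1/x$,
\[
 D_b(f)\ge D_b(f)-D_b(|f|)\ge\frac{\kappa}{A_b(f)}\int\frac{|\mathbf j_\perp|^2}{|f|^2}+\frac{\sigma}{G_b(f)}\int\frac{|\mathbf j_\parallel|^2}{|f|^2}.
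\]
Now use $|J_b|\le\|\mathbf j_\parallel\|_{L^1}$, $|J_{b'}|\le\|\mathbf j\|_{L^1}$, and the Cauchy--Schwarz inequality.

(2) There is $r=r(R)>0$ such that $A_b,G_b,N$ are bounded below on the $r$-neighborhood of $\Omega_R$ in $H^1$. On that neighborhood $D_b$ is $C^2$, with first and second derivatives bounded in terms of $R$. Thus
\[
 0\le D_b(f+v)\le D_b(f)+(D_b'(f),v)+C_R\|v\|_{H^1}^2\qquad(\|v\|_{H^1}<r).
\]
Take $v$ to be a small negative multiple, depending only on $R$, of the $H^1$-gradient of $D_b$ at $f$. This gives $\|D_b'(f)\|_{H^{-1}}^2\lesssim_RD_b(f)$. Moreover
\[
 \frac{N_0\nu}{2q}D_b'(f)=\frac\nu\alpha\mathsf A_bf+\frac\nu\gamma\mathsf G_bf-\phi(f).
\]
By \eqref{kE}, replacing $\nu/\alpha$ and $1/\gamma$ by $1$ costs $O(\cE_b^{1/2})$ in $H^{-1}$. The resulting expression is $S'(f)-(1-\nu)\mathsf G_bf$.

(3) By \eqref{star} and \eqref{kE},
\[
\cE_b\lesssim_R|k||\mu|+\eps^2\lesssim_R\cE_b^{1/2}|\mu|+\eps^2 .
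\]
Hence $\cE_b\lesssim_R\mu^2+\eps^2$, and (1) and (2) give the claim.
\end{proof}

\subsection{Two Busemann functions}

\begin{lemma}\label{lemRig}
If $f\in H^1$ and $\mathsf G_bf$ is independent of $b\in\sB$, then $f=0$.
\end{lemma}

\begin{proof}
The hypothesis is linear, closed in $H^1$, and invariant under isometries. It is therefore inherited by the smooth functions $\int\chi(\Theta)\,f\circ\Theta\,d\Theta$, where $\chi$ is a test function on the isometry group. These approximate $f$, so we may assume that $f$ is smooth. Then
\[
 \mathsf G_bf=-\nabla^2f(\nabla b,\nabla b)-2\rho\,\nabla b\cdot\nabla f+\omega f .
\]
At a given point, compare two Busemann functions whose gradients are $e$ and $-e$. We get $e\cdot\nabla f=0$ for each unit vector $e$. So $f$ is constant, and hence zero.
\end{proof}

\begin{proposition}\label{propTwo}
For each $R$ there are $r,c>0$ with the following property. For every $f\in\Omega_R$ there exist $b_1,b_2\in\sB$ such that
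\[
 |K_{b_1}(g)|+|K_{b_2}(g)|\ge c|\mu(g)|
\]
whenever $g\in\Omega_R$, $S(g)=m$, and $\|g-f\|_{L^2}\le r$.
\end{proposition}

\begin{proof}
We first claim that
\[
 c_0:=\inf_{f\in\Omega_R}\ \sup_{b,b'\in\sB}\|(\mathsf G_b-\mathsf G_{b'})f\|_{H^{-2}}>0 .
\]
The supremum is invariant under isometries and weakly lower semicontinuous in $f$. If $c_0=0$, then \eqref{conc} gives a nonzero weak limit at which it vanishes. This contradicts Lemma \ref{lemRig}.

Given $f$, choose $b_1,b_2$ with $\|(\mathsf G_{b_1}-\mathsf G_{b_2})f\|_{H^{-2}}\ge c_0/2$. The operators $\mathsf G_b$ are uniformly bounded from $H^2$ to $L^2$, hence from $L^2$ to $H^{-2}$. So for small $r$ we have $\|(\mathsf G_{b_1}-\mathsf G_{b_2})g\|_{H^{-1}}\gtrsim c_0$. Apply Lemma \ref{lemBan}(2) to $g$ with $b_1$ and with $b_2$, and subtract. By \eqref{star} with $\delta=0$,
\[
 c_0^2\mu(g)^2\lesssim_R\cE_{b_1}(g)+\cE_{b_2}(g)\lesssim_R|\mu(g)|\big(|K_{b_1}(g)|+|K_{b_2}(g)|\big).\qedhere
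\]
\end{proof}

\subsection{The linearized operator}

Fix a positive $Q\in\cQ$. By elliptic regularity and the Harnack inequality on unit balls, $Q\in H^2\cap L^\infty$, $Q$ tends to zero at infinity, and $|\nabla Q|\lesssim Q$. In particular $Q^{p-1}\in W^{1,\infty}$. For $v=v_1+iv_2$ put
\begin{gather*}
 L_+:=-\Delta+\omega-pQ^{p-1},\qquad L_-:=-\Delta+\omega-Q^{p-1},\\
 \mathcal Hv:=L_+v_1+iL_-v_2,\qquad \cL:=i\mathcal H,\qquad \Phi(v,w):=(\mathcal Hv,w).
\end{gather*}
Then $u=e^{i\omega t}(Q+v)$ solves \eqref{NLS} if and only if
\begin{equation}\label{veq}
 \partial_tv+\cL v=i\cR(v),\qquad \cR(v):=\phi(Q+v)-\phi(Q)-\phi'(Q)v,
\end{equation}
where $\phi'$ is the real derivative.

The potential terms in $L_\pm$ define weakly continuous forms on $H^1$. Since $L_-Q=0$ and $Q>0$, we have $L_-\ge0$ with kernel $\R Q$, and $(L_-^{-1}\xi,\xi)\approx\|\xi\|_{H^{-1}}^2$ for $\xi\perp Q$. The second variation of \eqref{Sob} at $Q$ gives
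\begin{equation}\label{Morse}
 (L_+\xi,\xi)\ge0\qquad\text{for real }\xi\in H^1\text{ with }(\xi,Q^p)=0 .
\end{equation}

\begin{lemma}\label{lemEig}
There are $e_\omega>0$ and $\cY=\cY_1+i\cY_2\in H^2$ such that
\[
 \cL\cY=e_\omega\cY,\qquad \cL\overline{\cY}=-e_\omega\overline{\cY},\qquad (L_+\cY_1,\cY_1)<0,\qquad (Q^p,\cY_1)>0 .
\]
\end{lemma}

\begin{proof}
We first show that $L_+$ takes a negative value on $Q^\perp$. For $f\in H^2$ we have $(S'(f),\Lambda_bf)=K_b(f)$. Differentiating at $f=Q$, and using \eqref{scal} and $K_b(Q)=0$, we get
\[
 L_+\Lambda_bQ=2\mathsf A_bQ-\kappa Q^p,\qquad (L_+\Lambda_bQ,\Lambda_bQ)=(2-\kappa)A_b(Q).
\]
Since $\Lambda_bQ\perp Q$, this settles the case $\kappa>2$.

Let $\kappa=2$, and suppose that $L_+\ge0$ on $Q^\perp$. Then $\Lambda_bQ$ minimizes the form on $Q^\perp$, so $2\mathsf A_bQ-2Q^p=c_bQ$ for some $c_b\in\R$. Pairing with $Q$ and using $A_b(Q)=\kappa N_0/q$, we see that $c_b$ does not depend on $b$. Hence $\mathsf A_bQ$, and with it $\mathsf G_bQ$, does not depend on $b$. This contradicts Lemma \ref{lemRig}.

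Following \cite{CGNT07}, we now minimize $(L_+\xi,\xi)$ over real $\xi\in H^1$ with $\xi\perp Q$ and $(L_-^{-1}\xi,\xi)=1$. Since
\[
(L_+\xi,\xi)\ge c\|\xi\|_{H^1}^2-C\|\xi\|_{H^{-1}}^2,
\]
the infimum is a finite negative number $-e_\omega^2$, and minimizing sequences are bounded in $H^1$. A weak limit $\xi$ satisfies $(L_+\xi,\xi)\le-e_\omega^2$ and $(L_-^{-1}\xi,\xi)\le1$, so it is a minimizer. Hence $L_+\xi+e_\omega^2L_-^{-1}\xi\in\R Q$.

Put $\cY_1:=\xi$ and $\cY_2:=e_\omega^{-1}L_+\xi$. Then $L_-\cY_2=-e_\omega\cY_1$. This gives both eigenvalue equations, and $\cY\in H^2$. Finally $(Q^p,\cY_1)\ne0$ by \eqref{Morse}, and we change the sign of $\cY$ if necessary.
\end{proof}

The group $e^{-t\cL}$ is a bounded perturbation of the free flow on $H^{-1}$, $L^2$, and $H^1$. It conserves $\Phi$, as one checks by differentiating for $H^2$ data. We have
\[
\Phi(\cY,\cY)=\Phi(\overline\cY,\overline\cY)=0,\qquad \Phi(\cY,\overline\cY)=2(L_+\cY_1,\cY_1)\ne0 .
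\]
So we can decompose
\[
 v=a_+(v)\cY+a_-(v)\overline\cY+Pv,\qquad \Phi(Pv,\cY)=\Phi(Pv,\overline\cY)=0 .
\]
The functionals $a_\pm$ are multiples of $(\cdot\,,i\overline\cY)$ and $(\cdot\,,i\cY)$. Hence they are bounded on $H^{-1}$, and $(iPv,w)=(iv,Pw)$. The decomposition commutes with $e^{-t\cL}$.

\begin{lemma}\label{lemCen}
For $j=0,1$ and $t\in\R$, we have $\|e^{-t\cL}P\|_{H^j\to H^j}\lesssim1+|t|$.
\end{lemma}

\begin{proof}
By \eqref{Morse} and $L_-\ge0$, the form $\Phi$ is not negative definite on any plane. Since $\Phi(\cY_1,\cY_1)<0$ and $\cY_1$ is $\Phi$-orthogonal to $PH^1$, it follows that $\Phi\ge0$ on $PH^1$.

By the Cauchy--Schwarz inequality for $\Phi$, a null vector in $PH^1$ lies in $Z:=\ker\mathcal H$. This is a finite-dimensional subspace of $PH^1$. As $\Phi$ is $\|\cdot\|_\omega^2$ plus a weakly continuous form, we obtain
\[
\Phi(v,v)\gtrsim\dist_{H^1}(v,Z)^2\qquad\text{on } PH^1 .
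\]

Let $v(t)=e^{-t\cL}Pv_0$. Conservation of $\Phi$ gives $\dist_{H^1}(v(t),Z)\lesssim\|v_0\|_{H^1}$, and therefore $\|\partial_tv\|_{H^{-1}}\lesssim\|v_0\|_{H^1}$. Since $\|v\|_{H^1}\lesssim\dist_{H^1}(v,Z)+\|v\|_{H^{-1}}$, the case $j=1$ follows.

The adjoint of $e^{-t\cL}P$ is $i^{-1}e^{t\cL}P\,i$, so the same bound holds on $H^{-1}$. Interpolation gives the case $j=0$.
\end{proof}

\begin{lemma}\label{lemR}
Let $\theta:=\min\{1,p-1\}$. If $\|v\|_{H^1},\|w\|_{H^1}\le1$, then
\begin{align*}
 \|\cR(v)-\cR(w)\|_{L^{q'}}&\lesssim(\|v\|_{H^1}+\|w\|_{H^1})^\theta\|v-w\|_{L^q},\\
 \|\cR(v)\|_{W^{1,q'}}&\lesssim\|v\|_{H^1}^\theta\|v\|_{W^{1,q}} .
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from H\"older's inequality and
\[
 |\phi'(Q+v)-\phi'(Q)|\lesssim|v|^\theta(Q+|v|)^{p-1-\theta}.
\]
For the second, write
\[
 \nabla\cR(v)=[\phi'(Q+v)-\phi'(Q)]\nabla v+[\phi'(Q+v)-\phi'(Q)-\phi''(Q)v]\nabla Q .
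\]
Since $|\nabla Q|\lesssim Q$, the last term is $O(Q^{p-2}|v|^2)$ where $|v|\le Q/2$, and $O(|v|^p)$ elsewhere. Hence
\[
|\nabla\cR(v)|\lesssim|v|^\theta(Q+|v|)^{p-1-\theta}(|v|+|\nabla v|),
\]
and H\"older's inequality applies again.
\end{proof}

\section{Solutions below the ground state}\label{sec3}

\begin{lemma}\label{lemBU}
Let $S(u)\le m+1$. Suppose that $\mu(u(t))<0$ and $K_b(u(t))\le-c_0<0$ on an interval $I$. Then $I$ has finite length.
\end{lemma}

\begin{proof}
By \eqref{lin} we have $\gamma\lesssim1+|k|$ on $I$. So \eqref{Hardy} and mass conservation give
\[
1+J_b^2\le C(1+|K_b|)\le C'|K_b| .
\]
By Lemma \ref{lemVir}, $\frac{d}{dt}\arctan J_b(u(t))\le-2/C'$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume $u_0\ne0$. By Proposition \ref{propK}(1), $\mu(u(t))$ never vanishes. Fix $b\in\sB$.

If $\mu>0$, then $u$ is global and $|J_b(u(t))|\lesssim1$ by \eqref{bdd}. Proposition \ref{propK}(2) and Lemma \ref{lemVir} give
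\[
 \frac{4(m-S(u_0))}{N_0}\int_\R N(u(t))\,dt\le2\int_\R K_b(u(t))\,dt\lesssim1 .
\]
Lemma \ref{lemScat} and time reversal show that $u$ scatters in both directions.

If $\mu<0$, then $K_b(u(t))\le-2(m-S(u_0))$ by Proposition \ref{propK}(2). By Lemma \ref{lemBU}, the maximal interval of existence is bounded.
\end{proof}

\section{Construction of the special solutions}\label{sec4}

We keep the positive ground state $Q$ fixed. Lemma \ref{lemStr}(2) and Gronwall's inequality show that solutions of $\partial_tv+\cL v=F$ satisfy
\begin{equation}\label{locStr}
 \|v\|_{X^j(I_t)}\lesssim\|v(s)\|_{H^j}+\|F\|_{Y^j(I_t)}\qquad(s\in I_t,\ j=0,1).
\end{equation}

\begin{lemma}\label{lemInh}
Let $j\in\{0,1\}$ and $\beta>0$ with $\beta\ne e_\omega$. Assume that $\|F\|_{Y^j(I_t)}\le e^{-\beta t}$ for $t\ge T$.
\begin{enumerate}
\item If $\beta>e_\omega$, then
\[
\mathcal IF(t):=-\int_t^\infty e^{-(t-s)\cL}F(s)\,ds
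\]
converges in $H^j$, and $\|\mathcal IF\|_{X^j(I_t)}\le C_\beta e^{-\beta t}$ for $t\ge T$.
\item Let $v$ solve $\partial_tv+\cL v=F$ and decay in $H^j$ at some exponential rate. If $\beta<e_\omega$, then $\|v\|_{X^j(I_t)}=O(e^{-\beta t})$. If $\beta>e_\omega$, then $v=ae^{-e_\omega t}\cY+\mathcal IF$ for some $a\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lemCen}, $\|e^{t\cL}\|_{H^j\to H^j}\lesssim e^{e_\omega|t|}$. By \eqref{locStr}, the integral over $I_{t+l}$ therefore has $H^j$ norm $O(e^{e_\omega l}e^{-\beta(t+l)})$. Sum over $l=0,1,\dots$ and use \eqref{locStr} again.

(2) By Lemma \ref{lemCen}, $e^{(s-t)\cL}(Pv(s)+a_-(v(s))\overline\cY)\to0$ as $s\to\infty$. Hence these two components of $v$ equal their Duhamel integrals from $+\infty$. The summation in (1), with $e^{e_\omega l}$ replaced by $1+l$, shows that they are $O(e^{-\beta t})$. The remaining coefficient solves
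\[
\frac{d}{dt}a_+(v)+e_\omega a_+(v)=a_+(F).
\]
We integrate this from $T$ if $\beta<e_\omega$, and from $+\infty$ if $\beta>e_\omega$. Then \eqref{locStr} completes the proof.
\end{proof}

Fix $\beta$ with $e_\omega<\beta<(1+\theta)e_\omega$.

\begin{proposition}\label{propCon}
For each $a\in\R$ there is a forward global solution
\[
 U^a=e^{i\omega t}\big(Q+ae^{-e_\omega t}\cY+w\big)
\]
of \eqref{NLS} such that $\|w\|_{X^1(I_t)}\le e^{-\beta t}$ for all large $t$. It is the only solution of this form with this bound.
\end{proposition}

\begin{proof}
Let $\mathcal K_T$ be the set of $w$ with $\|w\|_{X^1(I_t)}\le e^{-\beta t}$ for all $t\ge T$. Following Kato \cite{Kat87}, we equip it with the weaker metric
\[
 d(w,\tilde w):=\sup_{t\ge T}e^{\beta t}\|w-\tilde w\|_{X^0(I_t)} .
\]
It is complete, by weak lower semicontinuity of the $X^1$ norms. Put
\[
\Psi(w):=\mathcal I\big[i\cR(ae^{-e_\omega t}\cY+w)\big].
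\]
Since $\cY\in H^2\subset W^{1,q}$, Lemmas \ref{lemR} and \ref{lemInh}(1) give, for large $T$ and $t\geq T$,
\[
 \|\Psi(w)\|_{X^1(I_t)}\le C_ae^{-(1+\theta)e_\omega t},\qquad d(\Psi(w),\Psi(\tilde w))\le C_ae^{-\theta e_\omega T}d(w,\tilde w).
\]
So $\Psi$ is a contraction on $\mathcal K_T$ for every large $T$. Its fixed point gives a solution of \eqref{veq} that is continuous in $H^1$.

Conversely, let $w$ come from a solution of the stated form. By Lemma \ref{lemInh}(2), $w-\Psi(w)$ is a multiple of $e^{-e_\omega t}\cY$. This multiple is zero because $\beta>e_\omega$. So $w$ is the fixed point.
\end{proof}

\section{Non-scattering threshold solutions converge to a ground state}\label{sec5}

\begin{proposition}\label{propConv}
Let $u$ be a forward global solution with $S(u)=m$ and $\mu(u)\ne0$, which does not scatter forward. Then there are $Q\in\cQ$ and $c>0$ such that
\[
\|u(t)-e^{i\omega t}Q\|_{H^1}\lesssim e^{-ct}\qquad(t\geq0).
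\]
Moreover, $u$ scatters backward if $\mu(u)>0$, and blows up backward if $\mu(u)<0$.
\end{proposition}

We abbreviate $J_b(t):=J_b(u(t))$, and similarly for the other functionals. Constants in this section may depend on $u$. By Proposition \ref{propK}(2) and Lemma \ref{lemVir}, each $J_b(t)$ is monotone. The main step is the following.

\begin{lemma}\label{lemMain}
Under the hypotheses of Proposition \ref{propConv}:
\begin{enumerate}
\item $\zeta(t):=\sup_{b\in\sB}|J_b(t)|\to0$ as $t\to\infty$. Consequently,
\begin{equation}\label{tail}
 2\int_t^\infty|K_b(s)|\,ds=|J_b(t)|\le\zeta(t)\qquad\text{for all } b\in\sB .
\end{equation}
\item There are $R$ and $t_j\to\infty$ such that $u(t_j)\in\Omega_R$.
\end{enumerate}
\end{lemma}

\subsection{Case of positive $\mu$}

\begin{proof}[Proof of Lemma \ref{lemMain} when $\mu>0$]
The solution is bounded in $H^1$. Fix $b\in\sB$. Then $K_b\ge0$ and $\int_0^\infty K_b\,dt<\infty$.

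By Lemma \ref{lemScat}, $N(t)$ does not tend to zero. By uniform continuity, it is bounded below on a sequence of intervals of fixed length going to infinity. In these intervals we choose $t_j$ with $K_b(t_j)\to0$. This proves (2).

By \eqref{star}, $D_b(t_j)\to0$, so Lemma \ref{lemBan}(1) gives $\zeta(t_j)\to0$. Since every $J_{b'}$ is monotone, $\zeta(t)\le\max\{\zeta(t_j),\zeta(t_{j+1})\}$ on $[t_j,t_{j+1}]$. This proves (1).
\end{proof}

\subsection{Case of negative $\mu$}

Here we have no a priori bound in $H^1$.

\begin{proof}[Proof of Lemma \ref{lemMain} when $\mu<0$]
\textbf{Step 1: proof of (1).} We have $\nu>1$ and $k\le0$. By \eqref{star} and \eqref{lin},
\begin{equation}\label{Dgam}
 D_b\le\kappa|k|,\qquad \gamma\le1+\frac{\kappa}{\sigma}|k| .
\end{equation}
Thus \eqref{Hardy} and Lemma \ref{lemBan}(1) give $J_b^2\lesssim\gamma\min\{1,D_b\}\lesssim|k|$. Hence
\[
 \frac{d}{dt}J_b\le-cJ_b^2,
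\]
with $c>0$ independent of $b$. If $J_b$ were negative at some time, it would reach $-\infty$ in finite time. So $0\le J_b(t)\le1/(ct)$ for $t>0$, which proves (1).

If $\kappa>2$, Proposition \ref{propK}(2) and \eqref{tail} show that $|\mu|$ is integrable on $[0,\infty)$. Then (2) follows from \eqref{bdd}. In the remaining steps we assume $\kappa=2$.

\textbf{Step 2: local bounds.} We claim that
\begin{equation}\label{loc}
 \int_{I_t}\|u(s)\|_{H^1(B(z,5))}^2\,ds\le C\qquad\text{for all } t\ge1,\ z\in\Hn .
\end{equation}
By compactness, there are finitely many $b_l\in\sB$ whose gradients span the tangent space at each point of the closure of $B(z,5)$. On this ball we then have
\[
|\nabla u|^2\le C\sum_l|\nabla b_l\cdot\nabla u|^2 .
\]
By homogeneity, $C$ and the number of terms are independent of $z$. Now \eqref{loc} follows from \eqref{Hardy}, \eqref{Dgam}, and \eqref{tail}.

Let $\chi_z$ be a cutoff equal to $1$ on $B(z,1)$ and supported in $B(z,2)$, with $0\le\chi_z\le1$ and $|\nabla\chi_z|\le2$. We have $|\frac{d}{ds}\int\chi_z|u|^2|\lesssim\|\nabla u\|_{L^2(B(z,2))}$. So \eqref{loc} yields
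\begin{equation}\label{mass}
 \Big|\int\chi_z|u(s)|^2-\int\chi_z|u(t)|^2\Big|\le C(s-t)^{1/2}\qquad(t\geq1,\ s\in I_t).
\end{equation}

\textbf{Step 3: concentration.} Take $b=-\log y$, and let $s$ be a time at which $\gamma\le2$. Put
\[
\lambda:=\nu(s)^{-1/2}<1,\qquad g(x,y):=\lambda^\rho u(s,\lambda x,y).
\]
By \eqref{scal}, the function $g$ has $\alpha\le1$, $\gamma\le2$, and $\nu=1$. So \eqref{conc} gives a unit ball on which $g$ has mass at least a fixed constant $c_1>0$.

The image $E$ of this ball under $(x,y)\mapsto(\lambda x,y)$ has volume $C\lambda^{n-1}$. It lies in a unit ball $B(z(s),1)$, because hyperbolic balls are Euclidean balls in this model. The mass of $u(s)$ in $E$ is at least $c_1$. We apply the H\"older and Sobolev inequalities, noting that $\lambda^{(n-1)(1-2/q)}=\nu(s)^{-2/q}$ when $\kappa=2$. This gives
\begin{equation}\label{thin}
 c_1\le\int_E|u(s)|^2\le C\nu(s)^{-2/q}\|u(s)\|_{H^1(B(z(s),1))}^2 .
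\end{equation}

\textbf{Step 4: proof of (2).} Choose $\tau\in(0,1]$ so that the right side of \eqref{mass} is at most $c_1/2$ for $s-t\le\tau$. Let
\[
\Sigma_t:=\{s\in[t,t+\tau]:\gamma(s)\le2\}.
\]
By \eqref{Dgam} and \eqref{tail}, $|\Sigma_t|\ge\tau/2$ for large $t$.

For each $s\in\Sigma_t$, the ball $B(z(s),2)$ carries at least $c_1/2$ of the mass of $u(t)$. Hence a maximal $4$-separated subset $\{z_l\}$ of $\{z(s):s\in\Sigma_t\}$ has at most $2\|u_0\|_{L^2}^2/c_1$ points. Each $B(z(s),1)$ lies in some $B(z_l,5)$. By \eqref{thin} and \eqref{loc},
\[
 \int_{\Sigma_t}\nu(s)^{2/q}\,ds\lesssim\sum_l\int_{I_t}\|u(s)\|_{H^1(B(z_l,5))}^2\,ds\le C .
\]
So for every large $t$ there is a time in $[t,t+\tau]$ at which $1<\nu\le C'$, with $C'$ independent of $t$. With \eqref{bdd}, this proves (2).
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Proposition \ref{propConv}]
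Put $v:=e^{-i\omega t}u$, so that $i\partial_tv=S'(v)$.

\textbf{Step 1: $\liminf_{t\to\infty}|\mu(t)|=0$.} Let $t_j$ be as in Lemma \ref{lemMain}(2). We use Lemma \ref{lemStr}(3) and \eqref{interp}. They give $R'$ and $\tau>0$, independent of $j$, such that on $[t_j,t_j+\tau]$ we have
\[
v(t)\in\Omega_{R'},\qquad \|v(t)-v(t_j)\|_{L^2}\le r(R').
\]
Here $r(R')$ is the radius in Proposition \ref{propTwo}. That proposition and \eqref{tail} give
\[
 \int_{t_j}^{t_j+\tau}|\mu(t)|\,dt\lesssim\zeta(t_j)\longrightarrow0 .
\]

\textbf{Step 2: trapping.} By \eqref{bdd}, we can fix $R_0$ such that $\Omega_{R_0}$ contains all functions with $S=m$ and $\frac12\le\nu\le2$. Take $T$ large with $|1-\nu(T)|\le\frac14$. Let $r,b_1,b_2$ be given by Proposition \ref{propTwo} for $R_0$ and $f=v(T)$.

Consider the maximal interval starting at $T$ on which
\[
\tfrac12\le\nu(t)\le2\quad\text{and}\quad\|v(t)-v(T)\|_{L^2}\le r .
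\]
On this interval, Lemma \ref{lemBan}(3), Proposition \ref{propTwo}, and \eqref{tail} give
\[
 \|v(t)-v(T)\|_{H^{-1}}\lesssim\int_T^t|\mu|\,ds\lesssim\int_T^t\big(|K_{b_1}|+|K_{b_2}|\big)\,ds\le\zeta(T).
\]
The constants do not depend on $T$. If $T$ is large enough, \eqref{interp} shows that both defining conditions hold with room to spare. So the interval is $[T,\infty)$.

\textbf{Step 3: convergence.} For $t\ge T$, the same three estimates give
\[
 \int_t^\infty|\mu|\,ds\lesssim|J_{b_1}(t)|+|J_{b_2}(t)|\lesssim|\mu(t)| .
\]
This is a differential inequality for the left side, and it yields $\int_t^\infty|\mu|\,ds\lesssim e^{-ct}$. Since $\|\partial_tv\|_{H^{-1}}\lesssim|\mu|$, the function $v(t)$ converges exponentially in $H^{-1}$ to some $Q\in H^1$. By \eqref{interp} it also converges exponentially in $L^q$.

Hence $\mu(t)$ converges exponentially, and its limit is zero by Step 1. So $S'(v(t))\to0$ exponentially in $H^{-1}$, and $S'(Q)=0$. Now
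\[
 (\omega-\Delta)(v-Q)=S'(v)+\phi(v)-\phi(Q),
\]
and $\|\phi(v)-\phi(Q)\|_{L^{q'}}\lesssim\|v-Q\|_{L^q}$. Therefore the convergence is exponential in $H^1$. The limit has $S(Q)=m$ and $\mu(Q)=0$, so $Q\in\cQ$.

\textbf{Step 4: negative times.} Suppose that $u$ is backward global and does not scatter backward. Apply Lemma \ref{lemMain} to $\overline{u(-t)}$. Each monotone function $J_b$ then tends to zero at both $\pm\infty$. So $K_b(t)\equiv0$ for all $b\in\sB$. Proposition \ref{propTwo} with $f=g=u_0$ gives $\mu(u_0)=0$, a contradiction.

If $\mu>0$, then $u$ is global, so it scatters backward. If $\mu<0$, then $N(t)>N_0$ and scattering is impossible, so $u$ blows up backward.
\end{proof}

\section{Converging solutions are the special solutions}\label{sec6}

\begin{proposition}\label{propUniq}
Let $Q\in\cQ$ be positive, and let $u$ be a solution with
\[
\|u(t)-e^{i\omega t}Q\|_{H^1}\lesssim e^{-ct}
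\]
for large $t$ and some $c>0$. Then $u=U^a$ for some $a\in\R$. Moreover, $U^0=e^{i\omega t}Q$, and for every $s\in\R$,
\[
 U^{\pm e^{e_\omega s}}(t)=e^{i\omega s}U^{\pm1}(t-s).
\]
\end{proposition}

\begin{proof}
Write $u=e^{i\omega t}(Q+v)$. By \eqref{locStr} and Lemma \ref{lemR}, for large $t$,
\[
 \|v\|_{X^1(I_t)}\lesssim e^{-ct}+e^{-\theta ct}\|v\|_{X^1(I_t)} .
\]
The left side is finite, so it is $O(e^{-ct})$. Hence $\|\cR(v)\|_{Y^1(I_t)}=O(e^{-(1+\theta)ct})$.

Decreasing $c$ slightly, we may assume that $(1+\theta)^lc\ne e_\omega$ for all integers $l$. If $(1+\theta)c<e_\omega$, Lemma \ref{lemInh}(2) improves the decay rate of $v$ from $c$ to $(1+\theta)c$. After finitely many such steps, the rate of $\cR(v)$ exceeds $e_\omega$. Lemma \ref{lemInh}(2) then gives
\[
v=ae^{-e_\omega t}\cY+\mathcal I[i\cR(v)].
\]
In particular $\|v\|_{X^1(I_t)}=O(e^{-e_\omega t})$, so the last term is $O(e^{-(1+\theta)e_\omega t})$ in $X^1(I_t)$. By Proposition \ref{propCon}, $u=U^a$.

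The parameter is determined by $a=\lim_{t\to\infty} e^{e_\omega t}a_+(v(t))$. Applying what we have proved to $e^{i\omega t}Q$ and to $e^{i\omega s}U^{\pm1}(t-s)$ gives the last two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $U_Q^\pm:=U^{\pm1}$. These solutions converge exponentially to $e^{i\omega t}Q$. So they have action $m$ and do not scatter forward. Expanding $N$ at $Q$, we find
\[
 \mu(U^a(t))=-q\,a\,(Q^p,\cY_1)\,e^{-e_\omega t}+o(e^{-e_\omega t}).
\]
Since $(Q^p,\cY_1)>0$, the sign of $\mu(U^a)$ is opposite to that of $a$. The behavior for negative times is given by Proposition \ref{propConv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Statement (2) is Proposition \ref{propK}(1). In cases (1) and (3), suppose that the first alternative fails. After a time reversal if necessary, $u$ satisfies the hypotheses of Proposition \ref{propConv}. After a phase rotation, its limiting ground state $Q$ is positive. By Proposition \ref{propUniq}, $u=U^a$, and $a$ is nonzero with sign opposite to that of $\mu(u_0)$. The formula in that proposition identifies $u$ with $U_Q^-$ in case (1), and with $U_Q^+$ in case (3).
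\end{proof}

\section{Solutions slightly above the threshold}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thmD}]
Here $\kappa>2$. We may assume $u\neq0$, and we fix $b\in\sB$.

\textbf{Step 1: small $\mu$ means closeness to $\cQ$.} Suppose that $\limsup S(f_j)\le m$ and $\mu(f_j)\to0$. Then $\limsup\|f_j\|_\omega^2\le N_0$ by \eqref{bdd}, and $S'(f_j)\to0$ by Lemma \ref{lemBan}(3). After applying isometries, a subsequence converges weakly to some $f\ne0$ with $S'(f)=0$.

Then $\|f\|_\omega^2=N(f)$, and \eqref{Sob} gives $\|f\|_\omega^2\ge N_0$. So the convergence is strong and $f\in\cQ$. It follows that $\dist(f_j,\cQ)\to0$.

\textbf{Step 2: no return.} Enlarge the constant $C_1$ of Proposition \ref{propK}(3) so that $\dist(f,\cQ)\le\eps\le1$ implies $|\mu(f)|\le C_1\eps$. Let
\[
\mathcal Z:=\{t:|\mu(u(t))|\le C_1\eps\}.
\]
Let $t_1<t_2$ be points of $\mathcal Z$ with $(t_1,t_2)\cap\mathcal Z=\emptyset$. On $(t_1,t_2)$ the sign of $K_b$ is constant. For small $\eps$, Proposition \ref{propK}(3) and Lemmas \ref{lemVir} and \ref{lemBan}(3) give
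\[
 \int_{t_1}^{t_2}\min\{\nu,1\}|\mu|\,dt\lesssim|J_b(u(t_1))|+|J_b(u(t_2))|\lesssim\eps .
\]

Put $v:=e^{-i\omega t}u$, and start from $t_1$. As long as $\frac12\le\nu\le2$, we have $\|\partial_tv\|_{H^{-1}}\lesssim|\mu|+\eps\lesssim|\mu|$. Hence $\|v(t)-v(t_1)\|_{H^{-1}}\lesssim\eps$, and $|\mu|\lesssim\eps^\vartheta$ by \eqref{interp}. For small $\eps$, a continuity argument extends this to all of $[t_1,t_2]$.

Thus $|\mu|\lesssim\eps^\vartheta$ between any two points of $\mathcal Z$. By Step 1, $\dist(u(t),\cQ)<\eta$ at all these times if $\eps$ is small. This proves (1).

\textbf{Step 3: trichotomy.} Let $T_+$ be the maximal existence time. If $\mathcal Z$ accumulates at $T_+$, then $T_+=\infty$ by \eqref{bdd} and Lemma \ref{lemStr}(3). Step 2 then gives the third alternative.

Otherwise, near $T_+$ we have $|\mu|>C_1\eps$ with a fixed sign. If $\mu>0$, then $u$ is forward global and bounded. Proposition \ref{propK}(3) gives $K_b\gtrsim\eps N$ for large $t$. So $N$ is integrable, and $u$ scatters by Lemma \ref{lemScat}. If $\mu<0$, then $K_b\le-c\eps$, and $T_+<\infty$ by Lemma \ref{lemBU}. The backward direction follows by time reversal.
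\end{proof}

\end{document}
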